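\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Partial algebras as colimits, by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\gen}[2]{#1\langle #2\rangle}
\newcommand{\RP}{\mathrm{RP}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
\noindent
  Van den Berg and Heunen state that partial Boolean algebras and
  partial C*-algebras are colimits of their total subalgebras. We
  reduce the proof to one observation: the mediating morphism is the
  union of the cocone. This gives the Boolean theorem in full. The
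  C*-algebraic theorem turns out to be false as literally stated, and
  we give a counterexample. We prove it whenever each element lies in a
  least total subalgebra, which the original proof takes for granted
  and which holds for the normal part of every C*-algebra. If the
  subalgebras need not be complete, we prove it with no hypothesis.
\end{abstract}

\section{Introduction}

The Bohrification programme~\cite{hls} studies a quantum system through
the commutative subalgebras of its algebra of observables. To say what
these subalgebras remember, van den Berg and Heunen~\cite{bh} adapted
the partial algebras of Kochen and Specker~\cite{ks} to C*-algebras.
Their main theorem presents each partial C*-algebra as the colimit of
its commutative C*-subalgebras, and also of the finitely generated ones
\cite[Theorem~15]{bh}. It has a Boolean counterpart
\cite[Theorem~4]{bh} and three variations.\footnote{Numbers refer to
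the arXiv version of~\cite{bh}.}

Their proof first introduces the least total subalgebra $\gen{A}{S}$
containing a set $S$ of pairwise commeasurable elements. Given a cocone
$(f_C)$, it puts $m(a)=f_{\gen{A}{a}}(a)$. It then passes to
$\gen{A}{a,b}$ to see that $m$ preserves the structure, and finally
checks that $m$ factors the cocone and is unique. This is the simplest
proof we know of; later work such as~\cite{hr,heunen} quotes the
result.

We make two contributions. The first is to take $m=\bigcup_C f_C$
instead. Then the only equation to check is the one saying that $m$ is
single-valued. Factorization and uniqueness are built in, and
preservation of structure is inherited from the $f_C$. The operator
$\gen{A}{-}$ is not needed, since subalgebras are only ever generated
inside ordinary total algebras. The original proof is already short, so
the saving in length is modest, but a single lemma now gives every
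version of the theorem.

The second contribution concerns the step we have removed. In a partial
C*-algebra as defined in~\cite{bh}, the subalgebra $\gen{A}{a}$ need
not exist, because a Cauchy sequence can have different limits in two
total subalgebras. In fact \emph{Theorem~15 of~\cite{bh} is false as
stated}, so we cannot prove it in its literal generality. We prove it
for exactly those partial C*-algebras for which the formula
$m(a)=f_{\gen{A}{a}}(a)$ is meaningful. A reader who regards the
existence of $\gen{A}{S}$ as part of the definition therefore gets the
whole theorem. We have not seen the counterexample before: the
definition recurs in~\cite{hr,ff}, and the theorem in~\cite{heunen},
under the name `piecewise C*-algebra'.\footnote{We have not consulted
the erratum~\cite{erratum}. The later survey~\cite{heunen} cites it in
connection with the functoriality of Bohrification, and restates the
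colimit theorem unchanged.}

The method is the familiar gluing of functions given on a basis of a
topological space. Its closest precedent for partial algebras is due to
Reyes~\cite[Section~2]{reyes}, who obtains a partial ideal as the union
of a compatible family of ideals, checking compatibility on
intersections. Heunen and Reyes~\cite[Section~2]{hr} likewise compute a
particular colimit of commutative AW*-algebras on underlying sets.

Section~\ref{sec:partial} proves the gluing lemma.
Section~\ref{sec:bool} applies it to partial Boolean algebras and
Section~\ref{sec:cstar} to partial C*-algebras, each with their
variations. Section~\ref{sec:limits} contains the counterexample, on
which none of the positive results depend.

\section{Partial algebras}
\label{sec:partial}

The structures below all have the following shape. There is a set $A$
with a reflexive symmetric relation $\odot$, called
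\emph{commeasurability}. It carries constants $0$ and $1$, some unary
operations defined on $A$, and some binary operations defined on
$\odot\subseteq A\times A$. A \emph{morphism} is a function preserving
$\odot$, the constants and the operations.

Call a subset \emph{commeasurable} if any two of its elements are. Fix
a kind of total algebra, such as Boolean algebras. A \emph{total
subalgebra} of $A$ is a commeasurable subset that contains the
constants, is closed under the operations, and is thereby an algebra of
that kind. We say that $A$ is a \emph{partial algebra} of that kind if
\begin{equation}
\label{eq:axiom}
  \text{each commeasurable subset of $A$ lies in a total subalgebra.}
\end{equation}
Write $\cC(A)$ for the set of total subalgebras. Any
$\cD\subseteq\cC(A)$ is a diagram, with the inclusions as arrows. By
saying that $A$ is \emph{the colimit of $\cD$} we mean that the
inclusions into $A$ form a universal cocone.

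\begin{lemma}
\label{lem:glue}
  A partial algebra $A$ is the colimit of $\cD\subseteq\cC(A)$ provided
  that:
  \begin{enumerate}
    \item[(a)] if $a\odot b$, then $a,b\in C$ for some $C\in\cD$;
    \item[(b)] if $C,D\in\cD$ and $a\in C\cap D$, then
      $a\in E\subseteq C\cap D$ for some $E\in\cD$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Given a cocone $f_C\colon C\to B$, let $m=\bigcup_{C\in\cD}f_C$ be
  the union of the graphs. By~(b) it is single-valued, as
  $f_C(a)=f_E(a)=f_D(a)$. By~(a) and reflexivity its domain is $A$. So
  $m$ is the unique function $A\to B$ extending every $f_C$. Each
  requirement on a morphism involves only a commeasurable pair
  (possibly $a=b$), the constants, and the values of operations at that
  pair. By~(a) these lie in a single $C$, and there $m$ is the morphism
  $f_C$.
\end{proof}

\section{Partial Boolean algebras}
\label{sec:bool}

\begin{definition}
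  A \emph{partial Boolean algebra} is a partial algebra with operations
  $\lnot$, $\land$ and $\lor$, where the total algebras are the Boolean
  algebras.
\end{definition}

The Boolean theorem \cite[Theorem~4]{bh} follows at once.

\begin{theorem}
\label{thm:bool}
  A partial Boolean algebra $A$ is the colimit of $\cC(A)$, and also of
  the finitely generated members of $\cC(A)$.
\end{theorem}
\begin{proof}
  For $\cC(A)$, condition~(a) is a case of~\eqref{eq:axiom}, and~(b)
  holds with $E=C\cap D$. Both conditions pass to the finitely
  generated, that is finite, members: two elements of a Boolean algebra
  lie in a finite subalgebra, and $C\cap D$ is finite if $C$ is.
\end{proof}

\subsection{Variations}

A partial complete Boolean algebra has a further operation $\bigvee$,
defined on all commeasurable subsets. Morphisms preserve it, and total
subalgebras are closed under it and have it as their supremum. The
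proof of Lemma~\ref{lem:glue} applies with `commeasurable subset' in
place of `commeasurable pair'. For $\cC(A)$, this form of~(a) is
exactly~\eqref{eq:axiom}, and~(b) again holds with $E=C\cap D$. This
proves \cite[Theorem~7]{bh}: such an $A$ is the colimit of $\cC(A)$.

\section{Partial C*-algebras}
\label{sec:cstar}

All algebras, subalgebras and homomorphisms are unital. The following
restates \cite[Definitions~11 and~12]{bh}.

\begin{definition}
\label{def:pcstar}
  A \emph{partial C*-algebra} is a partial algebra with unary
  operations $a\mapsto a^*$ and $a\mapsto za$ for $z\in\mathbb{C}$,
  binary operations $+$ and $\cdot$, and in addition a function
  $\|{-}\|\colon A\to\mathbb{R}$. Its total subalgebras are required to
  be commutative C*-algebras with this norm. No condition on morphisms
  involves the norm. The resulting category is $\Cat{PCstar}$.
\end{definition}

The main example is the set $N(M)$ of normal elements of a C*-algebra
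$M$, with $a\odot b$ when $ab=ba$. It satisfies~\eqref{eq:axiom} by
Fuglede's theorem~\cite{fuglede}, which says that an operator commuting
with a normal operator $a$ also commutes with $a^*$. Its total
subalgebras are the commutative C*-subalgebras of $M$.

For $S\subseteq C\in\cC(A)$, write $\gen{C}{S}$ for the C*-subalgebra
generated by $S$ in the ordinary C*-algebra $C$. Call $C$
\emph{finitely generated} if $C=\gen{C}{S}$ for a finite $S$.

\begin{definition}
  A partial C*-algebra $A$ is \emph{separated} if
  $\gen{C}{a}=\gen{D}{a}$ whenever $C,D\in\cC(A)$ and $a\in C\cap D$.
\end{definition}

For instance, $N(M)$ is separated, since both sides equal the
C*-subalgebra of $M$ generated by $a$. Here is the corrected form of
the main theorem of~\cite{bh}. The vertices of competing cocones are
arbitrary partial C*-algebras.

\begin{theorem}
\label{thm:cstar}
  A separated partial C*-algebra $A$ is the colimit in $\Cat{PCstar}$
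  of $\cC(A)$, and also of the finitely generated members of $\cC(A)$.
\end{theorem}
\begin{proof}
  Apply Lemma~\ref{lem:glue} to either family. If $a\odot b$, then
  $a,b$ lie in some $T\in\cC(A)$ by~\eqref{eq:axiom}, and hence in
  $\gen{T}{a,b}$. This gives~(a). For~(b) take
  $E=\gen{C}{a}=\gen{D}{a}$.
\end{proof}

The next proposition is not needed for the theorem. It shows that our
hypothesis is precisely what is needed to write down the mediating map
of~\cite{bh}, and precisely what is needed for the colimit to be
computed on underlying sets.

\begin{proposition}
\label{prop:separated}
  For a partial C*-algebra $A$, the following are equivalent:
  \begin{enumerate}
    \item[(i)] $A$ is separated;
    \item[(ii)] each $a\in A$ lies in a least total subalgebra
      $\gen{A}{a}$;
    \item[(iii)] the set $A$ is the colimit of $\cC(A)$ in $\Cat{Set}$.
  \end{enumerate}
\end{proposition}
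\begin{proof}
  Under~(i), the common value of the $\gen{C}{a}$ lies in every total
  subalgebra containing $a$, which gives~(ii). Under~(ii),
  condition~(b) holds with $E=\gen{A}{a}$, so the first half of the
  proof of Lemma~\ref{lem:glue} gives~(iii).

  Now assume~(iii). If $C\subseteq D$ in $\cC(A)$, then $C$ is
  complete, hence closed in $D$, and so $\gen{C}{a}=\gen{D}{a}$ for
  $a\in C$. Thus the functions $C\to\cC(A)$ given by
  $a\mapsto\gen{C}{a}$ form a cocone of sets. It factors through $A$,
  so $\gen{C}{a}$ depends on $a$ alone. This is~(i).
\end{proof}

\begin{remark}
\label{rem:limits}
  A natural way to amend Definition~\ref{def:pcstar} is to demand
  \emph{unique limits}: for $C,D\in\cC(A)$, each Cauchy sequence in
  $C\cap D$ has the same limit in $C$ as in $D$. Then $C\cap D$ is a
  closed *-subalgebra of both $C$ and $D$, so $A$ is separated. With
  this amendment, which every $N(M)$ satisfies,
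  Theorem~\ref{thm:cstar} applies to all objects.
\end{remark}

\subsection{Variations}

One can instead keep all partial C*-algebras and give up completeness
of the subalgebras. Define \emph{partial *-algebras} by omitting the
norm from Definition~\ref{def:pcstar} and taking commutative *-algebras
as the total algebras. Forgetting the norm is then a full and faithful
functor from $\Cat{PCstar}$ to partial *-algebras.

\begin{theorem}
\label{thm:star}
  Any partial C*-algebra is the colimit, among partial *-algebras, of
  its total *-subalgebras, and also of those that are finitely
  generated as *-algebras.
\end{theorem}
\begin{proof}
  For~(a), take the *-algebra generated by $a$ and $b$ inside a total
  subalgebra containing them. For~(b), take the *-algebra generated by
  $a$ inside the *-algebra $C\cap D$.
\end{proof}

The von Neumann variation \cite[Theorem~20]{bh} needs no correction.

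\begin{theorem}
  If $M$ is a von Neumann algebra, then $N(M)$ is the colimit in
  $\Cat{PCstar}$ of the commutative von Neumann subalgebras of $M$, and
  also of the finitely generated ones.
\end{theorem}
\begin{proof}
  If $a\odot b$, then $S=\{a,a^*,b,b^*\}$ satisfies $S\subseteq S'$ by
  Fuglede's theorem. Hence $S''\subseteq S'=S'''$, so $S''$ is
  commutative, which gives~(a). For~(b) take $E=\{a,a^*\}''$.
\end{proof}

Finally, a partial Rickart C*-algebra has a further unary operation
$\RP$, and its total subalgebras are commutative Rickart C*-algebras in
which $\RP(a)$ is the support projection of $a$. A partial AW*-algebra
also has an operation $\bigvee$ on commeasurable sets of projections,
which is handled as in Section~\ref{sec:bool}. In both cases~(a) for
$\cC(A)$ follows from~\eqref{eq:axiom}. Condition~(b) holds if each
element lies in a least total subalgebra of the relevant kind, as the
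proof of \cite[Theorem~18]{bh} supposes. It also holds, with
$E=C\cap D$, if limits are unique. Under either hypothesis $A$ is the
colimit of $\cC(A)$.

\section{Nonunique limits}
\label{sec:limits}

It remains to show that the hypothesis of Theorem~\ref{thm:cstar}
cannot be dropped. The construction imitates the line with two origins.

Let $T$ be a commutative C*-algebra and $P\subseteq T$ a *-subalgebra,
not necessarily closed. Let $T\cup_P T$ be the union of two copies
$T_0$ and $T_1$ of $T$, identified along $P$, so that $T_0\cap T_1=P$.
Declare two elements commeasurable when some $T_k$ contains both. The
operations and norms of the two copies agree on $P$, so they are
well-defined on the union. A commeasurable subset cannot meet both
$T_0\setminus P$ and $T_1\setminus P$. It therefore lies in $T_0$ or in
$T_1$, and each of these is a commutative C*-algebra. So $T\cup_P T$ is
a partial C*-algebra.

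\begin{theorem}
\label{thm:counter}
  Let $T=C[0,1]$ and let $P$ consist of the polynomials. Then
  $A=T\cup_P T$ is the colimit in $\Cat{PCstar}$ neither of $\cC(A)$
  nor of its finitely generated members. Indeed, it is not a colimit of
  any diagram of commutative C*-algebras.
\end{theorem}
\begin{proof}
  First, the only C*-subalgebra of $T$ contained in $P$ is
  $\mathbb{C}1$. For if $p$ belongs to such a subalgebra, so does
  $r=e^p$. Then $r$ is a nonzero polynomial whose derivative is $p'r$,
  and comparing degrees gives $p'=0$.

  So each $C\in\cC(A)$ other than $\mathbb{C}1$ lies in exactly one
  $T_k$. Let $f_C\colon C\to\mathbb{C}$ be evaluation at the point
  $k\in\{0,1\}$; on $\mathbb{C}1$ the two evaluations agree. These maps
  form a cocone. The coordinate function $x\in P$ generates each of
  $T_0$ and $T_1$, so both occur in either diagram. But $f_{T_0}(x)=0$
  and $f_{T_1}(x)=1$, so no function on $A$ extends the cocone.

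  For the last claim, let $A'=T\cup_{\mathbb{C}1}T$ and let
  $q\colon A'\to A$ be the morphism that is the identity on each copy
  of $T$. A morphism $g$ from a commutative C*-algebra to $A$ has
  commeasurable image, so it is a *-homomorphism into some $T_k$, and
  its image is a C*-subalgebra. Hence either $k$ is unique or $g$ takes
  scalar values. Either way, $g$ lifts uniquely along $q$.

  If $A$ were a colimit of commutative C*-algebras, the lifts of the
  legs would therefore form a cocone, inducing $s\colon A\to A'$ with
  $q\circ s=\mathrm{id}_A$. Each of the two copies of $e^x$ in $A$ has
  just one preimage under $q$, so $s$ sends them to the two copies of
  $e^x$ in $A'$. As $x$ is commeasurable with both, $s(x)$ lies in both
  copies of $T$ in $A'$, and so is a scalar. Then $x=q(s(x))$ is a
  scalar, which is absurd.
\end{proof}

Three remarks indicate the scope of this example.
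\begin{itemize}
  \item The Rickart and AW* variations also need a hypothesis. Take
    $T=L^\infty[0,1]$ and let $P$ again be the polynomials. The only
    projections in $P$ are $0$ and $1$, and every nonzero polynomial
    has support projection $1$. So $P$ is closed under $\RP$ and
    $\bigvee$, and $T\cup_P T$ is a partial AW*-algebra. The argument
    with $q$ applies unchanged, since $q$ and the lifts preserve these
    operations.

  \item The morphism $q$ is not invertible, yet it induces a bijection
    on morphisms from each commutative C*-algebra, and an isomorphism of
    the partial Boolean algebras of projections. Results that recover an
    abstract partial algebra from such data, as in~\cite{ff}
    and~\cite[Section~2]{hr}, must therefore also exclude these
    examples. None of the examples is of the form $N(M)$.

  \item By Proposition~\ref{prop:separated}, separatedness is necessary
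    for the colimit to be computed on underlying sets. It is not
    necessary for the colimit property in $\Cat{PCstar}$ alone. Let
    $T=C([0,1]^2)$, and let $P$ be the span of the products $g(x)h(y)$
    of continuous functions. Then $P\neq T$, while $x+iy\in P$ generates
    $T$, so $A=T\cup_P T$ is not separated. But for any cocone on
    $\cC(A)$, the maps $f_{T_0}$ and $f_{T_1}$ agree on the total
    subalgebra of functions of $x$, and on that of functions of $y$.
    Hence they agree on $P$, and their union is the unique mediating
    morphism.
\end{itemize}

\end{document}
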